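\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,array}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assertion}{Assertion}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The hardness of maximum-likelihood decoding of primitive BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
BCH codes can be decoded in polynomial time up to half their designed distance, but the complexity of finding a nearest codeword has remained unknown. The known hardness proofs for Reed--Solomon codes use large alphabets or specially chosen evaluation points, and a primitive BCH code over a fixed field offers neither. Let $q$ be any fixed prime power, and let $\C_{(q,m,\delta)}$ be the narrow-sense primitive BCH code of length $q^m-1$ and designed distance $\delta$. In this paper, we prove that maximum-likelihood decoding of $\C_{(q,m,\delta)}$ is NP-hard under randomized reductions. This holds at every sufficiently small constant rate, with unlimited preprocessing, and with the decoding radius limited to $(1+\varepsilon)\delta$. When the received word may also contain erasures, the reduction is deterministic, applies at every rate in $(0,1)$, and rules out approximation within any constant factor. In particular, soft-decision maximum-likelihood decoding of binary BCH codes is NP-hard at every rate.
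\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{e} fix a prime power $q$ for the whole paper. For a positive integer $m$, put $n=q^m-1$ and choose a primitive element $\alpha$ of $\F_{q^m}$. For $2\le\delta\le n$, the \emph{narrow-sense primitive BCH code} $\C_{(q,m,\delta)}$ consists of the polynomials over $\F_q$ of degree less than $n$ that vanish at $\alpha,\alpha^2,\ldots,\alpha^{\delta-1}$. Its minimum distance is at least the \emph{designed distance} $\delta$, and its \emph{rate} is its dimension divided by $n$. \emph{Maximum-likelihood decoding}, also called \emph{complete decoding}, is the task of finding a codeword at the least Hamming distance from a given word.

These codes go back to Hocquenghem \cite{Hoc}, Bose and Ray-Chaudhuri \cite{BR}, and Gorenstein and Zierler \cite{GZ}. Their parameters have been studied ever since; see \cite{Mann,Ber72,ZSH} for the dimension and \cite{ZYZYX} for recent work on the minimum distance. Their practical importance comes from algebraic algorithms that correct any pattern of fewer than $\delta/2$ errors \cite{Ber68}. Much less is known about decoding an arbitrary word. Complete decoders were found for double- and triple-error-correcting binary BCH codes \cite{Ber68,VB} and for a few further codes \cite{Barbier}. MacWilliams and Sloane \cite[Ch.~9]{MS} posed the problem of finding one for all BCH codes.

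For general linear codes, maximum-likelihood decoding is NP-hard \cite{BMT}, even with preprocessing \cite{BN} and even approximately \cite{ABSS}. The codes in these proofs are built for the reduction, and Vardy \cite{Vardy} called for hardness results on narrower classes. Guruswami and Vardy \cite{GV} obtained one for Reed--Solomon codes, using a chosen evaluation set in a field of exponential size. Smaller decoding radii were treated in \cite{GGG,WZ}. For primitive Reed--Solomon codes, whose alphabet grows with the length, Cheng and Wan \cite{CW} gave a reduction from the discrete logarithm problem. Table~\ref{tab} lists these results. To our knowledge, no hardness result was available for BCH codes over a fixed alphabet. The obstacle is that such a code is determined by the two integers $m$ and $\delta$, so the whole instance must be written into the received word.

\begin{table}[t]
\centering
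\caption{Hardness of maximum-likelihood decoding}\label{tab}
\scriptsize
\begin{tabular}{|p{2.35cm}|c|p{2.35cm}|c|}
\hline
Codes & Alphabet & Hardness & Reference\\ \hline
General linear & fixed & NP-hard & \cite{BMT,BN,ABSS}\\ \hline
Reed--Solomon, chosen evaluation set & growing & NP-hard & \cite{GV,GGG,WZ}\\ \hline
Primitive Reed--Solomon & growing & discrete logarithm & \cite{CW}\\ \hline
Primitive BCH with erasures, any rate & fixed & NP-hard within any constant factor & Theorem~\ref{era}\\ \hline
Primitive BCH, small constant rate & fixed & NP-hard, randomized reduction & Theorem~\ref{main}\\ \hline
\end{tabular}
\end{table}

In this paper, we prove that maximum-likelihood decoding of $\C_{(q,m,\delta)}$ is NP-hard under randomized reductions, for every $q$ and in particular for $q=2$. Thus the problem of MacWilliams and Sloane has no polynomial-time solution unless $\mathrm{NP}=\mathrm{RP}$. The result holds at every rate below a small constant $R_0>0$. It already holds at radius $(1+\varepsilon)\delta$, which is of order $n/\log n$, whereas the covering radius is of order $n$. For words with erasures we obtain more: deterministic NP-hardness at every rate in $(0,1)$, within any constant factor. We do not settle the case of rate at least $R_0$ without erasures.

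Our starting point is the description of $q$-cyclotomic cosets by $q$-adic digits, which Zheng, Sze and Huang \cite{ZSH} use to find the dimension and Bose distance. For a suitable interval of designed distances, the exponents that occur in codewords are exactly the strings of zeros and ones whose ones are far apart. We construct a residue class in which these exponents have their ones only at prescribed positions. The corresponding component of a codeword behaves like a bivariate polynomial of low degree, and set cover can be encoded by asking such a polynomial to vanish on curves. A second argument confines the instance to a multiplicative subgroup, which raises the rate. Finally, erasures are replaced by random symbols.

Three ingredients are borrowed. Set cover was used for general linear codes in \cite{ABSS}. Splitting a cyclic code along the cosets of a subgroup is classical \cite{BJ}. Our count of low-weight codewords follows \cite{KKMPSU,Sam,HSS}.

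Section~II collects the preliminaries. Section~III contains the new results on exponents. Section~IV applies them to decoding with erasures, and Section~V removes the erasures. Section~VI gives some explicit cases, and Section~VII concludes the paper.

\section{Preliminaries}
Write $\F=\F_{q^m}$, and let $\Tr$ be the trace from $\F$ to $\F_q$. We attach the $i$-th coordinate to $\alpha^i$, so that a word is a function $c:\F^*\to\F_q$. With $\hat c(j)=\sum_{x\in\F^*}c(x)x^j$, we have
\[
\C_{(q,m,\delta)}=\{c:\hat c(j)=0\text{ for }1\le j\le\delta-1\}.
\]
Each word has a unique expansion $c(x)=\sum_{e=0}^{n-1}c_ex^e$ over $\F$. It satisfies $c_{qe\bmod n}=c_e^q$ and $\hat c(j)=-c_{n-j}$ for $1\le j\le n$. Let $C_e$ be the $q$-cyclotomic coset of $e$ modulo $n$; its members are the cyclic shifts of the $m$-digit $q$-adic expansion of $e$. Put
\[
E(\delta)=\{e\in[0,n-1]:C_e\subseteq[0,n-\delta]\}.
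\]
Then $c\in\C_{(q,m,\delta)}$ if and only if $c_e=0$ for all $e\notin E(\delta)$. The code has dimension $|E(\delta)|$, and it contains $\Tr(\lambda x^e)$ for all $\lambda\in\F$ and $e\in E(\delta)$.

A \emph{partial word} is a function $r:T\to\F_q$ with $T\subseteq\F^*$. The positions outside $T$ are \emph{erased}. We put
\[
\dist(c,r)=|\{x\in T:c(x)\ne r(x)\}|,
\]
and write $\dist(\C,r)$ for the minimum over $c\in\C$. Running times are measured in $n$, so $\F$ can be constructed and enumerated in polynomial time. A \emph{family of rate $R$} is a sequence $\C_{(q,m,\delta(m))}$, $m\to\infty$, whose rates tend to $R$ and for which $\delta(m)$ is computable in time polynomial in $q^m$.

A \emph{set cover instance} consists of distinct sets $A_1,\ldots,A_\sigma$ with union $[1,\kappa]$, and an integer $t\in[1,\sigma]$.

\begin{lemma}[\cite{BGLR}]\label{cover}
For every constant $\gamma>1$, it is NP-hard to distinguish the following two cases.
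\begin{itemize}
\item YES: some $t$ of the sets cover $[1,\kappa]$.
\item NO: every cover uses more than $\gamma t$ of the sets.
\end{itemize}
\end{lemma}

The next two lemmas are essentially known for $q=2$; see \cite{Ber72} for the first and \cite{KKMPSU,Sam,HSS} for the second. Appendices~A and~B prove them for all $q$.

\begin{lemma}\label{rate}
Let $0<R<1$. The rate of $\C_{(q,m,\delta(m))}$ tends to $R$ if and only if
\[
\frac{m\,\delta(m)}{q^m}\longrightarrow\frac{q}{q-1}\ln\frac1R .
\]
\end{lemma}

\begin{lemma}\label{count}
Let $0<\rho<1$, and consider a family of rate $R<1-\log_q(1+(q-1)\rho)$. There is a constant $\epsilon_0>0$ such that, for all large $m$ and all $w$, at most $\rho^{-w}q^{n^{1-\epsilon_0}}$ codewords have weight at most $w$.
\end{lemma}

\section{New results on the exponents of codewords}
Fix an integer $g\ge3$. A non-negative integer is \emph{separated} if its $q$-adic digits are $0$ or $1$ and any two ones are at distance at least $g$. Let $\E$ be the set of $e\in[0,n-1]$ for which every member of $C_e$ is separated. Put
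\[
\theta_-=1-\frac1q-\frac1{q^g},\qquad
\theta_+=1-\frac{q^{g-1}}{q^g-1}.
\]
Then $3/8\le\theta_-<\theta_+$.

\begin{lemma}\label{plateau}
Let $m\ge 2g$. If $\theta_-q^m\le\delta\le\theta_+n$, then $E(\delta)=\E$. Moreover, $|\E|\le4^{\lceil m/3\rceil}=O(n^{2/3})$.
\end{lemma}
\begin{proof}
The $q$-adic expansion of the real number $e/n$ is the digit string of $e$, repeated periodically. Hence $e\in\E$ implies
\begin{equation}\label{max}
e/n\le q^{-1}+q^{-1-g}+q^{-1-2g}+\cdots=1-\theta_+ .
\end{equation}
Since $\E$ is a union of cosets, $\E\subseteq E(\delta)$. Conversely, every cyclic shift of $e\in E(\delta)$ is less than $q^{m-1}+q^{m-g}$. Shifting a nonzero digit to the front shows that it equals $1$ and is followed by $g-1$ zeros. So $e\in\E$. Finally, three consecutive digits of a separated integer take one of four patterns.
\end{proof}

Let $\D$ be the code of all words $c$ with $c_e=0$ for $e\notin\E$. It equals $\C_{(q,m,\delta)}$ for every $\delta$ in Lemma~\ref{plateau}.

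From now on, $b\ge4g$ is an integer and
\begin{gather*}
B=6gq+1,\qquad \ell=Bb,\qquad m=8\ell,\\
Q=q^b,\quad N=q^\ell,\quad h=\frac{n}{N-1}=1+N+\cdots+N^7 .
\end{gather*}
Thus $\F_Q\subset\F_N\subset\F$. The \emph{level} of a digit position $p$ is $p\bmod b$. Let $a$ be the integer with $b/2\le a<b/2+g$ and $a\equiv b\pmod g$. Define
\begin{gather*}
U=\sum_{k=0}^{B-1}Q^k\left(q^a+q^{a+g}+\cdots+q^{b-g}\right),\\
U'=U/q,\qquad u=(1+N)(U+N^2U').
\end{gather*}
Both $U$ and $U'$ are separated, and their ones have levels in $[a-1,b-g]$. Note that $N+1$ divides both $u$ and $h$.

\begin{theorem}\label{digits}
The following statements hold.
\begin{enumerate}
\item If $e\in\E$ and $e\equiv u\pmod h$, then $e=u+jh$, where $j\in[0,N-2]$ is separated and all its ones have level less than $a$.
\item If $j<N$ is separated and all its ones have level less than $a-g$, then $u+jh\in\E$.
\item $uq^i\not\equiv u\pmod h$ for $1\le i\le m-1$.
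\end{enumerate}
\end{theorem}
\begin{proof}
1) Since $u<h$, we have $e=u+jh$ with $0\le j\le N-2$. In base $N$, starting from the least significant block, $u$ is $(U,U,U',U',0,0,0,0)$ and $jh$ is $(j,\ldots,j)$. When they are added, each carry is at most $1$. As $j+1<N$, no carry leaves the fifth block. The sixth block of $e$ is therefore $j$, and so $j$ is separated. It follows that $j\le4N/7$. Since also $U\le N/7$, there are no carries between blocks, and the blocks of $e$ are
\begin{equation}\label{blocks}
(j+U,\;j+U,\;j+U',\;j+U',\;j,\;j,\;j,\;j).
\end{equation}

Suppose that $j$ has a one at a position $p$ of level $i\ge a$. If $i\not\equiv b\pmod g$, then $U$ has a one at a position $p'$ with $0<p-p'<g$. Otherwise, $U'$ has a one at $p'=p-1$. Let $U''$ be $U$ in the first case and $U'$ in the second.

In the $q$-adic addition of two separated integers, a carry can arise only where both have a one, and it is absorbed at the next position. Hence no carry enters $p$ or $p'$ in the sum $j+U''$. At each of these positions exactly one summand has a one. So $j+U''$ has ones at both $p$ and $p'$, which contradicts $e\in\E$.

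2) The blocks of $u+jh$ are again given by (\ref{blocks}). Cut the digit string into pieces of length $b$. In each piece, the ones of $j$ have level at most $a-g-1$, and the other ones have levels in $[a-1,b-g]$. Therefore any two ones are at cyclic distance at least $g$.

3) By part 2), $u\in\E$, and so $u'=uq^i\bmod n$ lies in $\E$. Suppose that $u'\equiv u\pmod h$. Then $u'$ has the form (\ref{blocks}). Being a shift of $u$, it has a cyclic run of $4\ell=m/2$ zeros. If $j\ne0$, then all eight blocks are nonzero, and no such run exists. Hence $u'=u$, and the digit string of $u$ has a period of at most $m/2$. A nonzero string with such a period has no run of $m/2$ zeros, a contradiction.
\end{proof}

For $z\in\F_N^*$, let $X_z=\{x\in\F^*:x^h=z\}$. These \emph{fibres} are the cosets of the subgroup of order $h$.

\begin{theorem}\label{fibre}
Let $c\in\D$ and $z\in\F_N^*$. Then $c$ either vanishes on $X_z$ or is nonzero at $h/28$ or more points of $X_z$.
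\end{theorem}
\begin{proof}
For $e\in\E$, put $e'=Ne\bmod n$. Then $e'\in\E$, and
\[
\frac eh=\frac{(N-1)e}{n}\equiv\frac{e'}n-\frac en\pmod 1 .
\]
If $q\ge3$, then (\ref{max}) gives $e/n,e'/n\in[0,9/26]$. So $e/h$ avoids the interval $(9/26,17/26)$ modulo $1$. If $q=2$, the two leading digits show that $e/n$ and $e'/n$ lie in
\[
[0,1/7]\cup[1/4,2/7]\cup[1/2,4/7].
\]
The absolute value of their difference then lies in $[0,9/28]\cup[10/28,16/28]$. So $e/h$ avoids $(9/28,10/28)$ modulo $1$.

In both cases, there is an integer $e_0$ such that $(e-e_0)\bmod h\le27h/28$ for all $e\in\E$. Fix $x_0\in X_z$. On the $h$-th roots of unity $\zeta$, the function $\zeta^{-e_0}c(x_0\zeta)$ is a polynomial of degree at most $27h/28$. If it is nonzero, it has at most that many roots.
\end{proof}

Since $h=1$ in $\F$, each $c\in\D$ satisfies
\begin{equation}\label{Phi}
\Phi_c(z):=\sum_{x\in X_z}c(x)x^{-u}=\sum_{j=0}^{N-2}c_{u+jh}z^j .
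\end{equation}
In particular, $c$ does not vanish on $X_z$ if $\Phi_c(z)\neq0$.

Choose $\omega$ with $\F_N=\F_Q(\omega)$, and put
\[
z(y,v)=1+y\omega+v\omega^2\qquad(y,v\in\F_Q).
\]
These are $Q^2$ distinct elements of $\F_N^*$. We write $X(y,v)$ for $X_{z(y,v)}$.

\begin{theorem}\label{plane}
The following statements hold.
\begin{enumerate}
\item For each $c\in\D$, there is $P_c\in\F[Y,V]$ of total degree at most $Bq^a$ such that $\Phi_c(z(y,v))=P_c(y,v)$ for all $y,v\in\F_Q$.
\item Let $P\in\F[Y,V]$ have degree less than $q^{a-g}$ in each variable. Then there is $c\in\D$ such that, for all $y,v\in\F_Q$,
\begin{gather*}
\Phi_c(z(y,v))=P(y,v),\\
c(x)=\Tr\big(x^uP(y,v)\big)\quad\text{for }x\in X(y,v).
\end{gather*}
Moreover, $c(\zeta x)=c(x)$ whenever $\zeta^{N+1}=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write a position in $[0,\ell-1]$ as $p=i+bk$, with $0\le i<b$ and $0\le k<B$. For $z=z(y,v)$,
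\begin{equation}\label{conj}
z^{q^p}=1+\omega^{q^p}y^{q^i}+\omega^{2q^p}v^{q^i}.
\end{equation}

1) By Theorem~\ref{digits}, each $z^j$ that occurs in (\ref{Phi}) is a product of factors (\ref{conj}) with distinct $p$ and with $i<a$. Its degree in $y,v$ is at most $B(1+q+\cdots+q^{a-1})\le Bq^a$.

2) For fixed $i$, the $B$ elements $\omega^{q^{i+bk}}$ are distinct. By Vandermonde's determinant, any three of the functions (\ref{conj}) of level $i$ therefore span $1$, $y^{q^i}$ and $v^{q^i}$ over $\F_N$.

Choose pairwise disjoint triples $K_{i_0,\iota}\subset[0,B-1]$, indexed by $0\le i_0<g$ and $1\le\iota\le2(q-1)$. This is possible because $B\geq 6g(q-1)$. By expanding its two exponents in base $q$, we can write each monomial of $P(y,v)$ as
\[
\prod_{i=0}^{a-g-1}\ \prod_{\iota=1}^{2(q-1)}\xi_{i,\iota},
\qquad \xi_{i,\iota}\in\{1,y^{q^i},v^{q^i}\}.
\]
Express $\xi_{i,\iota}$ through the three functions $z^{q^{i+bk}}$ with $k\in K_{i\bmod g,\iota}$, and multiply out. Each resulting term is a constant times a product of factors $z^{q^{i+bk}}$. Two factors with the same $k$ have distinct levels that are congruent modulo $g$. Two factors with different $k$ have positions more than $g$ apart. Hence $P(y,v)=\varphi(z(y,v))$ for a polynomial $\varphi$ whose exponents $j$ all satisfy Theorem~\ref{digits}, part 2).

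It follows that $c(x)=\Tr(x^u\varphi(x^h))$ belongs to $\D$ and has the stated values. The exponents in the $i$-th conjugate of $x^u\varphi(x^h)$ are congruent to $uq^i$ modulo $h$. So Theorem~\ref{digits}, part 3), gives $\Phi_c=\varphi$. The last claim holds because $N+1$ divides $u$ and $h$.
\end{proof}

\section{Decoding $\C_{(q,m,\delta)}$ with erasures at every rate}

\begin{theorem}\label{era}
Fix a family of rate $R\in(0,1)$ and a constant $\Gamma\ge1$. Given a code $\C$ of the family, a partial word $r$ and an integer $\tau$, it is NP-hard to distinguish $\dist(\C,r)\le\tau$ from $\dist(\C,r)>\Gamma\tau$.
\end{theorem}

We first describe the reduction. Call $(b,d,\delta)$ \emph{admissible} if
\[
d\mid N+1\quad\text{and}\quad\theta_-q^m\le d\delta\le\theta_+n .
\]
For such a triple, put $\nu=n/d$ and
\[
S=\{x^d:x\in\F^*\}=\{x\in\F^*:x^\nu=1\}.
\]
Note that $\delta>\theta_-\nu\ge3\nu/8$.

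\begin{lemma}\label{lift}
Put $\tilde c(x)=c(x^d)$. The map $c\mapsto\tilde c$ is a bijection from the words of $\C_{(q,m,\delta)}$ supported in $S$ onto the words of $\D$ that are invariant under multiplication by the $d$-th roots of unity.
\end{lemma}
\begin{proof}
Let $c$ be supported in $S$. The sum $\sum_x\tilde c(x)x^j$ is zero if $d\nmid j$, and equals $d\,\hat c(j/d)$ otherwise. Since $d\ne0$ in $\F$, we have $c\in\C_{(q,m,\delta)}$ if and only if $\tilde c\in\C_{(q,m,d\delta)}$. The latter code is $\D$ by Lemma~\ref{plateau}.
\end{proof}

Take a set cover instance, let $s=\max\{\kappa,\sigma\}$, and assume that
\begin{equation}\label{large}
Q\ge(4Bq^gs^2)^2 .
\end{equation}
Put $\Lambda=2Bsq^a$. Since $\sqrt Q\le q^a<q^g\sqrt Q$, we have
\begin{equation}\label{room}
s^2<q^{a-g},\qquad\sigma\Lambda\le Q/2,\qquad s^3\le Q/2 .
\end{equation}
Choose distinct $y_1,\ldots,y_\kappa\in\F_Q$. Let $\mu_i\geq 1$ be the number of sets that contain $i$, and define
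\[
f_j(Y)=\prod_{i\in A_j}(Y-y_i),\qquad
G(Y)=\prod_{i=1}^{\kappa}(Y-y_i)^{\mu_i-1}.
\]
Comparing multiplicities at each $y_i$ shows that, for $J\subseteq[1,\sigma]$,
\begin{equation}\label{div}
\prod_{j\in J}f_j\ \Big|\ G\iff\bigcup_{j\notin J}A_j=[1,\kappa].
\end{equation}

The polynomials $0,f_1,\ldots,f_\sigma$ are distinct and have degree at most $s$. So they take pairwise distinct values at all but at most $s^3$ points of $\F_Q$. By (\ref{room}), we can choose a set $\mathcal Y_1$ of $\sigma\Lambda$ points at which the values are pairwise distinct. Choose also $\mathcal Y_2\subseteq\mathcal Y_1$ of size $\Lambda$. Define a partial word $\tilde r$ by
\[
\tilde r(x)=\begin{cases}
\Tr(x^uG(y)),&x\in X(y,0),\ y\in\mathcal Y_1,\\
0,&x\in X(y,f_j(y)),\ y\in\mathcal Y_2,
\end{cases}
\]
where $1\le j\le\sigma$. These fibres are pairwise disjoint, and all other positions are erased.

Since $d$ divides $u$ and $h$, both $\tilde r$ and its domain are invariant under the $d$-th roots of unity. We may thus define a partial word $r$ as follows:
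\begin{itemize}
\item $r(x^d)=\tilde r(x)$ whenever $\tilde r(x)$ is defined;
\item $r(x)=0$ for $x\notin S$;
\item the remaining positions of $S$ are erased.
\end{itemize}
For every $c$ supported in $S$, we have
\begin{equation}\label{scale}
\dist(c,r)=\dist(\tilde c,\tilde r)/d .
\end{equation}
Finally, put $\tau=t\Lambda h/d$. Then
\begin{equation}\label{tau}
\frac{n^{7/8}}d\le\tau\le\frac{Q}{N-1}\,\nu=o(\nu)
\end{equation}
as $b\to\infty$. Both $r$ and $\tau$ are computable in time polynomial in $n$.

Theorem~\ref{era} rests on the following assertions, which are proved in Appendices~C to~E.

\begin{assertion}\label{yes}
In the YES case, some $c\in\C_{(q,m,\delta)}$ supported in $S$ satisfies $\dist(c,r)\le\tau$.
\end{assertion}

\begin{assertion}\label{no}
In the NO case, every $c\in\C_{(q,m,\delta)}$ supported in $S$ satisfies $\dist(c,r)\ge\gamma\tau/56$.
\end{assertion}

\begin{assertion}\label{out}
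Let $m'$ be any positive integer, let $S$ be a subgroup of order $\nu$ of $\F_{q^{m'}}^*$, and let $\delta\ge3\nu/8$. Every word of $\C_{(q,m',\delta)}$ that is not supported in $S$ is nonzero at $\nu/(3q^2)$ or more points outside $S$.
\end{assertion}

\noindent\textbf{Proof of Theorem~\ref{era}.}
We first find admissible triples within the given family. Put $\chi=\frac q{q-1}\ln\frac1R$, and fix a rational $\xi$ with $\theta_-<\chi/\xi<\theta_+$. For a positive integer $\beta$, let $d=q^\beta+1$, and let $b$ be the least odd multiple of $\beta$ with $8Bb\ge\xi d$.

Since $B$ is odd, $\ell$ is an odd multiple of $\beta$, and so $d\mid N+1$. Also $m=\xi d+O(\beta)$, so Lemma~\ref{rate} gives $d\,\delta(m)/q^m\to\chi/\xi$ as $\beta\to\infty$. Thus $(b,d,\delta(m))$ is admissible for all large $\beta$, and
\begin{equation}\label{dsmall}
d=O(\log n).
\end{equation}

Given an instance of Lemma~\ref{cover} with $\gamma=57\Gamma$, take the least $\beta$, beyond a fixed large constant, for which (\ref{large}) holds. The ratio of consecutive values of $b$ tends to $q$. Hence $b=O(\log s)$, and $n$ is polynomial in $s$.

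Construct $r$ and $\tau$ as above. In the YES case, Assertion~\ref{yes} gives $\dist(\C,r)\le\tau$. In the NO case, the codewords supported in $S$ are at distance more than $\Gamma\tau$ from $r$ by Assertion~\ref{no}. The other codewords are at distance at least $\nu/(3q^2)$ by Assertion~\ref{out}, and this exceeds $\Gamma\tau$ by (\ref{tau}). \qed

\section{Decoding $\C_{(q,m,\delta)}$ without erasures}
Put
\begin{gather*}
\eta=\frac1{3q^2},\qquad\rho=\exp(-\eta^2/8),\\
R_0=1-\log_q\big(1+(q-1)\rho\big)>0 .
\end{gather*}
For $q=2$, the constant $R_0$ is about $6\cdot10^{-4}$. We have not tried to optimize it.

\begin{theorem}\label{main}
Fix a family of rate $R\in(0,R_0)$ and a constant $\varepsilon>0$. The following problem is NP-hard under randomized polynomial-time reductions: given a code $\C=\C_{(q,m,\delta)}$ of the family, a word $r'\in\F_q^n$ and an integer $\tau'\le(1+\varepsilon)\delta$, decide whether $\dist(\C,r')\le\tau'$. Consequently:
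\begin{itemize}
\item the family has no polynomial-time maximum-likelihood decoder unless $\mathrm{NP}=\mathrm{RP}$;
\item it has no maximum-likelihood decoding circuits of polynomial size unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $g\ge3$ with $1-1/q<(1+\varepsilon)\theta_-$, and take $\gamma=224$. Choose the parameters and construct $r,\tau$ as in the proof of Theorem~\ref{era}. All erased positions lie in $S$, so their number $n'$ is at most $\nu$. Fill them with independent uniform elements of $\F_q$, and call the resulting word $r'$. For every codeword $c$,
\[
\dist(c,r')=\dist(c,r)+Z_c ,
\]
where $Z_c$ is binomial with $n'$ trials and mean $M=(1-1/q)n'$. Put $\tau'=\lfloor M+2\tau\rfloor$. By (\ref{tau}), we have $M+2\tau\le(1-1/q+o(1))\nu$. Since $\delta>\theta_-\nu$, this gives $\tau'\le(1+\varepsilon)\delta$ for large $m$.

Consider the following two events.
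\begin{itemize}
\item[(A)] $|Z_c-M|\le\tau$ for all codewords $c$ supported in $S$.
\item[(B)] $Z_c\ge M-\eta\nu/2$ for all codewords $c$ of weight at most $2\nu$.
\end{itemize}
By Lemma~\ref{lift}, at most $q^{|\E|}$ codewords are supported in $S$. Hoeffding's inequality, Lemma~\ref{plateau} and (\ref{tau}) show that (A) fails with probability at most
\[
2q^{|\E|}\exp(-2\tau^2/n)\le\exp\big(O(n^{2/3})-2n^{3/4}/d^2\big).
\]
By Hoeffding's inequality and Lemma~\ref{count}, (B) fails with probability at most
\[
\rho^{-2\nu}q^{n^{1-\epsilon_0}}\exp(-\eta^2\nu/2)
=q^{n^{1-\epsilon_0}}\exp(-\eta^2\nu/4).
\]
Both bounds tend to $0$ by (\ref{dsmall}). Assume now that (A) and (B) hold.

In the YES case, the codeword of Assertion~\ref{yes} is within distance $\tau+(M+\tau)$ of $r'$, and hence within distance $\tau'$. In the NO case, let $c$ be any codeword.

\textbf{Case 1.} If $c$ is supported in $S$, then Assertion~\ref{no} and (A) give $\dist(c,r')\ge4\tau+M-\tau>\tau'$.

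\textbf{Case 2.} If $c$ is not supported in $S$ and has weight at most $2\nu$, then Assertion~\ref{out} and (B) give $\dist(c,r')\ge M+\eta\nu/2$. This exceeds $\tau'$ by (\ref{tau}).

\textbf{Case 3.} If $c$ has weight more than $2\nu$, then it is nonzero at more than $\nu$ points outside $S$. So $\dist(c,r')>\nu>\tau'$.

The reduction is therefore correct with probability $1-o(1)$. A polynomial-time decoder would give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$. The code used by the reduction depends only on $s$. So decoding circuits of polynomial size, one for each code, would give $\mathrm{NP}\subseteq\mathrm{BPP/poly}=\mathrm{P/poly}$.
\end{proof}

\section{Some explicit hard families}
The next two corollaries cover the extreme rates $0$ and $1$. In both, $g\ge3$ is fixed and
\[
\delta_m=(q-1)q^{m-1}-q^{m-g}=\theta_-q^m .
\]

\begin{corollary}\label{low}
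Maximum-likelihood decoding of the codes $\C_{(q,m,\delta_m)}$ is NP-hard under randomized reductions. In particular, this holds for the binary BCH codes of length $2^m-1$ and designed distance $3\cdot2^{m-3}$.
\end{corollary}
\begin{proof}
The triple $(b,1,\delta_m)$ is admissible for all large $b$. Take the least such $b$ that satisfies (\ref{large}). Here $S=\F^*$, so the proof of Theorem~\ref{main} applies with only event (A) and Case~1.
\end{proof}

\begin{corollary}\label{high}
For every fixed integer $L\ge2$, the conclusion of Theorem~\ref{era} holds for the codes $\C_{(q,Lm,\delta_m)}$. Their rates tend to $1$, and their designed distance is at most the $L$-th root of their length.
\end{corollary}
\begin{proof}
Construct $r$ for the triple $(b,1,\delta_m)$, and extend it by zero from $S=\F_{q^m}^*$ to $\F_{q^{Lm}}^*$. The codewords supported in $S$ are exactly the words of $\C_{(q,m,\delta_m)}$, so Assertions~\ref{yes} and~\ref{no} apply to them. Assertion~\ref{out} handles all other codewords. The redundancy is at most $Lm\delta_m=o(q^{Lm})$.
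\end{proof}

\begin{corollary}\label{soft}
For every family of binary primitive BCH codes of rate $R\in(0,1)$, maximum-likelihood decoding on the Gaussian channel is NP-hard under deterministic reductions.
\end{corollary}
\begin{proof}
Represent a known symbol $r(x)$ by $(-1)^{r(x)}$ and an erasure by $0$. The squared Euclidean distance from this vector to $((-1)^{c(x)})_x$ is $4\dist(c,r)$ plus the number of erasures. Now apply Theorem~\ref{era}.
\end{proof}

\section{Conclusion}
We have studied the complexity of decoding narrow-sense primitive BCH codes over an arbitrary fixed field, with the following results.
\begin{itemize}
\item For the designed distances of Lemma~\ref{plateau}, one component of the code behaves like a space of bivariate polynomials of low degree (Theorems~\ref{digits} to~\ref{plane}).
\item With erasures, maximum-likelihood decoding is NP-hard at every rate in $(0,1)$, even within any constant factor (Theorem~\ref{era}). Soft-decision decoding of binary BCH codes is therefore NP-hard at every such rate (Corollary~\ref{soft}).
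\item Without erasures, it is NP-hard under randomized reductions at every rate in $(0,R_0)$, already at radius $(1+\varepsilon)\delta$ (Theorem~\ref{main}).
\end{itemize}
Two questions remain for decoding without erasures. One is whether the reduction can be made deterministic. The other is whether the restriction $R<R_0$ can be removed. That restriction enters only through event (B), so it would suffice to show that a BCH code of constant rate has $\exp(o(\delta))$ codewords of weight $O(\delta)$.

\appendices
\section{Proof of Lemma~\ref{rate}}
The dimension is non-increasing in $\delta$. So it suffices to show that the rate tends to $\exp(-(q-1)\chi/q)$ whenever $m\delta/q^m\to\chi\in(0,\infty)$.

Replacing $e$ by $n-e$ shows that $|E(\delta)|$ counts the $m$-digit strings all of whose cyclic shifts have value at least $\delta$. Let $L=\lceil2\log_qm\rceil$. Rounding $\delta$ up to a multiple of $q^{m-L}$ changes this count by at most $q^m/m$ and does not change $\chi$. We may therefore assume that $q^{m-L}\mid\delta$. Put $\theta=\delta/q^m$.

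For a uniformly random string, let $I_i$ be the indicator that the shift starting at the $i$-th digit has value less than $\delta$ and that the digit cyclically preceding it is nonzero. Moving the starting point back over a zero decreases the value. Hence a nonzero string is counted if and only if $\sum_iI_i=0$.

Each $I_i$ depends on $L+1$ consecutive digits and has mean $(1-1/q)\theta$. If $I_i=I_{i'}=1$ with $i\ne i'$, then two specified disjoint runs of $\lfloor\log_q(1/\theta)\rfloor$ digits are zero. This has probability at most $q^2\theta^2$.

By the Poisson approximation theorem \cite[Theorem~1]{AGG}, the probability that $\sum_iI_i=0$ differs from $\exp(-\sum_i\mathbb EI_i)$ by at most
\[
\sum_{|i-i'|\le L}\mathbb EI_i\,\mathbb EI_{i'}+\sum_{0<|i-i'|\le L}\mathbb E(I_iI_{i'}),
\]
where $|i-i'|$ is the cyclic distance. This is $O(mL\theta^2)=o(1)$, and $\sum_i\mathbb EI_i\to(q-1)\chi/q$. \qed

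\section{Proof of Lemma~\ref{count}}
Extend each codeword to $\F$ by $c(0)=-\sum_{x\ne0}c(x)$. The extended code consists of the functions $\F\to\F_q$ that are orthogonal to all polynomials of degree less than $\delta$. It is therefore invariant under the affine group of $\F$.

For $W\subseteq\F$, let $f(W)$ be the dimension of its subcode supported in $W$. Adding one point to $W$ increases $f$ by $0$ or $1$. Write $\mathbb E_p$ for the expectation when each point belongs to $W$ independently with probability $p$. Put $\lambda=\log_q(1+(q-1)\rho)$, so that $\lambda<1-R$. We claim that
\begin{equation}\label{sam}
\sum_c\rho^{\mathrm{wt}(c)}=\mathbb E_\rho\,q^{f}\le q^{\mathbb E_\lambda f},
\end{equation}
where $c$ ranges over the extended code.

The equality is immediate. The inequality holds for every set function with increments in $[0,1]$, by induction on the size of the ground set. Indeed, let $F_0$ and $F_1$ be the values of $\mathbb E_\lambda f$ conditioned on a given point being absent or present. By induction,
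\[
\mathbb E_\rho\,q^f\le(1-\rho)q^{F_0}+\rho q^{F_1}.
\]
The function $\log_q(1-\rho+\rho q^x)$ is convex and equals $\lambda x$ at $x=0$ and $x=1$. So it is at most $\lambda x$ at $x=F_1-F_0\in[0,1]$. This proves (\ref{sam}).

Let $\psi(p)$ be the probability, for a random $W\subseteq\F^*$ of density $p$, that some codeword supported in $W\cup\{0\}$ is nonzero at $0$. This event is increasing and is invariant under the transitive action of $\F^*$. By translation invariance,
\[
\frac{\mathrm d}{\mathrm dp}\mathbb E_pf=q^m\psi(p).
\]
Hence $\int_0^1\psi=R+o(1)$. Fix $\lambda'\in(\lambda,1-R)$. Then $\psi(\lambda')\le(R+o(1))/(1-\lambda')$, which is bounded away from $1$.

By the theorem of Friedgut and Kalai \cite[Theorem~2.1]{FK}, there is an absolute constant $K$ with the following property. If an increasing event on $n$ variables with a transitive symmetry group has probability more than $\epsilon<1/2$ at density $p$, then it has probability more than $1-\epsilon$ at density $p+K\log(1/(2\epsilon))/\log n$.

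Take $\epsilon=n^{-2\epsilon_0}$, where $0<\epsilon_0<1/2$ and $2K\epsilon_0<\lambda'-\lambda$. We obtain $\psi(\lambda)\le n^{-2\epsilon_0}$ for large $m$, and so $\mathbb E_\lambda f\le q^mn^{-2\epsilon_0}$. Extension increases the weight by at most $1$. Thus (\ref{sam}) bounds the number of codewords of weight at most $w$ by
\[
\rho^{-w-1}q^{q^mn^{-2\epsilon_0}}\le\rho^{-w}q^{n^{1-\epsilon_0}}
\]
for large $m$. \qed

\section{Proof of Assertion~\ref{yes}}
Let $J$ be the complement of the index set of a cover by $t$ sets. By (\ref{div}),
\[
P(Y,V)=G(Y)\prod_{j\in J}\left(1-\frac{V}{f_j(Y)}\right)
\]
is a polynomial. Its degree in each variable is at most $s^2<q^{a-g}$. Also $P(Y,0)=G(Y)$, and $P(Y,f_j(Y))=0$ for $j\in J$.

Let $\tilde c\in\D$ be the word that Theorem~\ref{plane}, part 2), associates with $P$. It agrees with $\tilde r$ on the fibres $X(y,0)$ with $y\in\mathcal Y_1$, and on the fibres $X(y,f_j(y))$ with $y\in\mathcal Y_2$ and $j\in J$. The domain of $\tilde r$ contains only $t\Lambda$ other fibres, so $\dist(\tilde c,\tilde r)\le t\Lambda h$.

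Since $d\mid N+1$, the word $\tilde c$ is invariant under the $d$-th roots of unity. Lemma~\ref{lift} and (\ref{scale}) now give the required codeword. \qed

\section{Proof of Assertion~\ref{no}}
By Lemma~\ref{lift} and (\ref{scale}), it suffices to show that $\dist(c,\tilde r)\ge\gamma t\Lambda h/56$ for every $c\in\D$. Let $P_c$ be given by Theorem~\ref{plane}, part 1). Each of the polynomials $P_c(Y,0)-G(Y)$ and $P_c(Y,f_j(Y))$ has degree at most $Bsq^a=\Lambda/2$.

\textbf{Case 1.} Suppose that $P_c(Y,0)\ne G(Y)$. Let $c'\in\D$ be the word that Theorem~\ref{plane}, part 2), associates with $G$. It agrees with $\tilde r$ on $X(y,0)$ for every $y\in\mathcal Y_1$. For at least $\sigma\Lambda/2$ of these $y$,
\[
\Phi_{c-c'}(z(y,0))=P_c(y,0)-G(y)\ne0 .
\]
Theorem~\ref{fibre}, applied to $c-c'$, gives $\dist(c,\tilde r)\ge\sigma\Lambda h/56$. All $\sigma$ sets together form a cover, so $\sigma>\gamma t$.

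\textbf{Case 2.} Suppose that $P_c(Y,0)=G(Y)$. Let $J$ be the set of $j$ for which $P_c(Y,f_j(Y))$ is the zero polynomial. The polynomials $V-f_j(Y)$, $j\in J$, are distinct irreducible factors of $P_c$, so their product divides $P_c$. Setting $V=0$ shows that $\prod_{j\in J}f_j$ divides $G$. By (\ref{div}), the sets $A_j$ with $j\notin J$ form a cover. Hence there are more than $\gamma t$ such indices $j$.

For each of them, $P_c(y,f_j(y))\ne0$ for at least $\Lambda/2$ points $y\in\mathcal Y_2$. On each corresponding fibre, $\tilde r$ vanishes, while $c$ has at least $h/28$ nonzero values by Theorem~\ref{fibre}. Therefore $\dist(c,\tilde r)\ge\gamma t\Lambda h/56$. \qed

\section{Proof of Assertion~\ref{out}}
Write the codeword as $c=c'+c''$, where $c'$ is supported in $S$ and $c''\ne0$ is supported outside $S$. Then $\hat c''(j)=-\hat c'(j)$ for $1\le j<\delta$, and $\hat c'(j)$ has period $\nu$ in $j$.

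Consider the integers $j$ with $\nu<q^2j<\nu+\delta$. They are consecutive, and their number $L$ satisfies $L+1\ge\delta/q^2$. Since $\nu+\delta<4\delta$, both $j$ and $j'=q^2j-\nu$ lie in $[1,\delta-1]$. As the words take values in $\F_q$,
\begin{align*}
\hat c''(q^2j)&=\hat c''(j)^{q^2}=-\hat c'(j)^{q^2}\\
&=-\hat c'(q^2j)=-\hat c'(j')=\hat c''(j').
\end{align*}
Thus, for $L$ consecutive integers $j$,
\[
\sum_{x\notin S}c(x)\,(1-x^{-\nu})\,\big(x^{q^2}\big)^{j}=0 .
\]
The elements $x^{q^2}$ are distinct and nonzero, and $x^{-\nu}\ne1$ for $x\notin S$. By Vandermonde's determinant, $c''$ has weight at least $L+1\ge\delta/q^2\ge\nu/(3q^2)$. \qed

\begin{thebibliography}{99}
\bibitem{Hoc} A. Hocquenghem, ``Codes correcteurs d'erreurs,'' \emph{Chiffres}, vol.~2, pp.~147--156, 1959.
\bibitem{BR} R. C. Bose and D. K. Ray-Chaudhuri, ``On a class of error correcting binary group codes,'' \emph{Inf. Control}, vol.~3, pp.~68--79, 1960.
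\bibitem{GZ} D. Gorenstein and N. Zierler, ``A class of error-correcting codes in $p^m$ symbols,'' \emph{J. Soc. Ind. Appl. Math.}, vol.~9, pp.~207--214, 1961.
\bibitem{Mann} H. B. Mann, ``On the number of information symbols in Bose--Chaudhuri codes,'' \emph{Inf. Control}, vol.~5, pp.~153--162, 1962.
\bibitem{Ber72} E. R. Berlekamp, ``Long primitive binary BCH codes have distance $d\sim2n\ln R^{-1}/\log n$,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, pp.~415--426, 1972.
\bibitem{ZSH} R. Zheng, N.-S. Sze, and Z. Huang, ``The dimension and Bose distance of certain primitive BCH codes,'' arXiv preprint, 2025.
\bibitem{ZYZYX} R. Zheng, Y. Yang, Y. Zhang, H. Yan, and M. Xiong, ``Counterexamples to Charpin's conjecture on BCH codes,'' arXiv:2607.28741, 2026.
\bibitem{Ber68} E. R. Berlekamp, \emph{Algebraic Coding Theory}. McGraw-Hill, 1968.
\bibitem{VB} J. A. van der Horst and T. Berger, ``Complete decoding of triple-error-correcting binary BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, pp.~138--147, 1976.
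\bibitem{Barbier} M. Barbier, ``New set of codes for the maximum-likelihood decoding problem,'' arXiv:1011.2834, 2010.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem{BMT} E. R. Berlekamp, R. J. McEliece, and H. C. A. van Tilborg, ``On the inherent intractability of certain coding problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~384--386, 1978.
\bibitem{BN} J. Bruck and M. Naor, ``The hardness of decoding linear codes with preprocessing,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, pp.~381--385, 1990.
\bibitem{ABSS} S. Arora, L. Babai, J. Stern, and Z. Sweedyk, ``The hardness of approximate optima in lattices, codes, and systems of linear equations,'' \emph{J. Comput. Syst. Sci.}, vol.~54, pp.~317--331, 1997.
\bibitem{Vardy} A. Vardy, ``Algorithmic complexity in coding theory and the minimum distance problem,'' in \emph{Proc. STOC}, 1997, pp.~92--109.
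\bibitem{GV} V. Guruswami and A. Vardy, ``Maximum-likelihood decoding of Reed--Solomon codes is NP-hard,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~2249--2256, 2005.
\bibitem{GGG} V. Gandikota, B. Ghazi, and E. Grigorescu, ``NP-hardness of Reed--Solomon decoding, and the Prouhet--Tarry--Escott problem,'' \emph{SIAM J. Comput.}, vol.~47, pp.~1547--1584, 2018.
\bibitem{WZ} D. Wan and J. Zhang, ``NP-hardness of bounded distance decoding for Reed--Solomon codes,'' arXiv:2609.29120, 2026.
\bibitem{CW} Q. Cheng and D. Wan, ``Complexity of decoding positive-rate primitive Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, pp.~5217--5222, 2010.
\bibitem{BJ} E. R. Berlekamp and J. Justesen, ``Some long cyclic linear binary codes are not so bad,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, pp.~351--356, 1974.
\bibitem{KKMPSU} S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c{S}a\c{s}o\u{g}lu, and R. Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~4298--4316, 2017.
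\bibitem{Sam} A. Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, pp.~742--748, 2020.
\bibitem{HSS} J. H\k{a}z\l a, A. Samorodnitsky, and O. Sberlo, ``On codes decoding a constant fraction of errors on the BSC,'' in \emph{Proc. STOC}, 2021, pp.~1479--1488. See also arXiv:2008.07236.
\bibitem{BGLR} M. Bellare, S. Goldwasser, C. Lund, and A. Russell, ``Efficient probabilistically checkable proofs and applications to approximation,'' in \emph{Proc. STOC}, 1993, pp.~294--304.
\bibitem{AGG} R. Arratia, L. Goldstein, and L. Gordon, ``Two moments suffice for Poisson approximations: the Chen--Stein method,'' \emph{Ann. Probab.}, vol.~17, pp.~9--25, 1989.
\bibitem{FK} E. Friedgut and G. Kalai, ``Every monotone graph property has a sharp threshold,'' \emph{Proc. Amer. Math. Soc.}, vol.~124, pp.~2993--3002, 1996.
\end{thebibliography}
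\end{document}
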